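# The Price of a Permissionless Ledger

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $D(p)$ be the demand for blockspace at price $p$, as a fraction of capacity. A monopolist collects $\max_p pD(p)$. We show that the corresponding quantity for a permissionless ledger is $\Psi=\max_p pD(p)^2$.

Under every anonymous protocol that hands out its blockspace in return for sunk investments, miners collect at least $\Psi/4$ in every equilibrium. Under Nakamoto's proportional rule with many comparable miners and no block reward, they collect at most $\Psi+o(1)$. With the right block reward, that rule is optimal among all such protocols up to a factor $1/(1-D(0))$.

For every block reward, we determine users' loss relative to competitive pricing within a factor of 8, and we find the exact reward at which the loss vanishes. These results cover all mixed and coarse correlated equilibria, and mixed equilibria always exist. Finally, under free entry, arbitrary collusion destroys at most $1/4$ of the value of the ledger, and a profit-maximizing cartel destroys at most $3/2-\sqrt2\approx8.6\%$. Both constants are tight.

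## 1. Introduction

Does decentralization protect users from monopoly pricing, and by how much?

**Previous results.** Huberman, Leshno and Moallemi [HLM] showed, in a queueing model with free entry, that no miner can profitably affect fees. Lehar and Parlour [LP] report evidence consistent with Bitcoin miners withholding capacity.

Levy, Weinberg and Zhou [LWZ] introduced the model studied here. Miners buy blockspace in a Tullock contest and simultaneously choose reserve prices. Their results, which to my knowledge are the best known for this model, are as follows.

- They characterize the candidate pure equilibria.
- They give conditions on the largest miner's share under which market clearing is a pure equilibrium.
- They show that block rewards can make pure equilibria exist but do not change their prices.
- They show that pure equilibria need not exist. In that case their only guarantee is that reserves above the monopoly price are dominated.

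They list collusion, mergers, the choice of protocol and the comparison with a monopolist as open directions.

Three other lines of work are related. Babaioff, Paes Leme and Sivan [BPS] bound welfare under best-response pricing when capacities are fixed. Budish [B] derives a lower bound on miners' pay from the threat of attacks on consensus. The proportional rule has axiomatic characterizations [CPR, LS], which do not concern users' prices.

**What is new.** We bound what users pay in every equilibrium, with no regularity assumption on demand. We prove a lower bound for all permissionless protocols and show that the proportional rule matches it. We also give tight guarantees under collusion and merger.

The force behind the lower bounds is *cornering*. If miners are paid little, then little is invested, so it is cheap to buy most of the blockspace and withhold some of it. This needs no attack on consensus, and adding miners does not prevent it.

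## 2. Model and results

### Demand and prices

Capacity is 1. Prices are net of the marginal cost of processing a transaction, and nobody prices below cost.

Inverse demand $P:[0,1]\to[0,v]$ is continuous, nonincreasing, and strictly decreasing while positive, with $v=P(0)>0$. The competitive price is $p_0=P(1)$, and we put $P(z)=p_0$ for $z>1$. Demand, capped at capacity, is $D(p)=\min\{z:P(z)\le p\}$ for $p\ge p_0$, and $D(p)=1$ for $p<p_0$. The *load* is $d=D(0)$. Write

$$R(p)=pD(p),\qquad w(p)=p(1-D(p)),\qquad M=\max_pR(p),\qquad \Psi=\max_p pD(p)^2 .$$

Note that $R(p_0)=p_0$, that $w(p_0)=0$, and that $w(p)>0$ for $p>p_0$.

Each miner $i$ holds a share $x_i$ of the space and sets a reserve $r_i\in[0,v]$. As in [LWZ, Appendix A], users' bidding results in the single price

$$p=\min\Big\{t\in[p_0,v]:\sum_{i:\,r_i\le t}x_i\ge D(t)\Big\}.$$

The quantity sold is $Z=D(p)$, so $P(Z)=p$. Miners with $r_i<p$ sell everything, and together they hold at most $Z$. Miners with $r_i>p$ sell nothing. Ties are broken by any fixed measurable rule. Let $f_i$ be miner $i$'s fee revenue. If nobody holds any space, we put $p=v$ and $Z=0$.

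### Protocols and equilibria

There are $n\ge2$ miners with unit investment costs $0<c_1\le\dots\le c_n$. A *bid* is a positive sunk investment together with an arbitrary message. Simultaneously, each miner chooses a reserve and a finite, possibly empty, collection of bids.

A **permissionless protocol** is any measurable, possibly randomized, rule that assigns shares and nonnegative rewards to the pooled bids, subject to two conditions:

1. It is anonymous: it does not see who made a bid, and permuting the bids permutes the outcome.
2. The shares sum to 1 whenever there is a bid.

A miner's payoff is its fees plus its rewards minus its investment cost.

The **proportional rule with block reward $B\ge0$** gives a miner with total investment $q_i$ the share $x_i=q_i/S$ and the reward $Bx_i$, where $S=\sum_jq_j$. This is the game of [LWZ].

An **equilibrium** means a coarse correlated equilibrium: a distribution over action profiles under which no miner gains by switching to a fixed action. This includes all pure and mixed Nash equilibria. Miner $i$'s expected payoff is denoted $V_i$. Since a miner can abstain, $V_i\ge0$.

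Choose the unit of investment so that the numbers $\alpha_i=(1-c_i)_+$ sum to 1. These are the market shares in any pure equilibrium of the proportional rule [AW, LWZ]. Let $\alpha=\max_i\alpha_i$. For identical miners, $\alpha=1/n$.

Below, $o(1)$ denotes a term that tends to 0 as $\alpha\to0$ for fixed $P$ and $B$, uniformly over $n$, costs and equilibria. Section 5 gives explicit bounds.

### What users lose

Let $W^*=\int_0^1P$ be the value of the efficient allocation. At price $p$, users keep $W^*-A(p)$, where

$$A(p)=\int_0^pD=R(p)+\mathrm{DWL}(p),\qquad \mathrm{DWL}(p)=\int_{D(p)}^1P .$$

Their *loss* relative to competitive pricing is $L(p)=A(p)-p_0$. The *burden* of an outcome is the expected sum of fees, rewards and deadweight loss. It is the total cost to users when they also fund the rewards.

### Results

**Theorem 1 (the square law).**

(a) In every equilibrium of every permissionless protocol, for all $n$ and all costs, expected fees plus rewards are at least $\Psi/4$.

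(b) Under the proportional rule with $B=0$, every equilibrium has expected fees at most $\Psi+o(1)$ and burden at most $2\Psi+o(1)$.

(c) Suppose $d<1$. Under the proportional rule with $B=\Psi/(4(1-d))$, every equilibrium has burden at most $\Psi/(4(1-d))+o(1)$.

Taking $d$ small shows that the constant $1/4$ is best possible.

The theorem also gives the comparison with a centralized provider. A monopolist with the same capacity and processing cost imposes a burden of at least $M$, and $\Psi\le dM$. At half load, for example, the burden in (c) is asymptotically at most a quarter of the monopolist's.

The remaining results concern the proportional rule. Define

$$\Phi=\max_{p_0\le p\le v}\Big(\sqrt{p+B}-\sqrt{w(p)}\Big)^2-(p_0+B),\qquad B^*=\sup_{p_0<p\le v}\frac{(R(p)-p_0)_+^2}{4w(p)}-p_0 .$$

**Theorem 2 (users' loss for every block reward).** Every equilibrium satisfies

$$\Phi\ \le\ \mathbb E R(p)-p_0\ \le\ \mathbb E L(p)\ \le\ 8\Phi+o(1).$$

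Moreover $\Phi\ge0$, with equality if and only if $B\ge B^*$.

So if $B\ge B^*$, all equilibria approach competitive pricing as $\alpha\to0$. If $B<B^*$, all equilibria stay a fixed distance from it, whatever the number of miners and their costs. For $B=0$, the condition $B\ge B^*$ is the $\alpha\to0$ limit of the condition in [LWZ] for a market-clearing pure equilibrium to exist.

**Theorem 3 (the threshold in finite markets).** Suppose $P$ is $\Lambda$-Lipschitz.

(a) If $p_0>0$ and $B>B^*$, there is an $\alpha_0>0$ such that, whenever $\alpha\le\alpha_0$, every equilibrium has $p=p_0$ almost surely.

(b) Every mixed Nash equilibrium satisfies $\mathbb E\sum_ix_i^2\ge(\Phi/\Lambda)^2$.

Below the threshold, then, realized mining concentration stays bounded away from zero even with arbitrarily many identical miners.

For example, take $P(z)=1-z$ and $B=0$, the non-existence example of [LWZ]. Here $M=1/4$, $\Phi=1/16$ and $B^*=1/4$. Users pay at least a quarter of the monopoly revenue in every equilibrium, for every $n$.

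Next we drop the assumption that miners act independently and keep only free entry. Let all unit costs be 1. Call a distribution over profiles with $S>0$ **contestable** if

$$\mathbb E S\le B+\mathbb E R(p)\qquad\text{and}\qquad \mathbb E\big[(p+B)/S\big]\le1 .$$

The first condition says that the miners together do not lose money. The second says that an infinitesimal price-taking entrant, who knows the distribution but not the draw, cannot profit. Any coordination, side payments or mergers among the miners are allowed.

**Theorem 4 (collusion and merger).**

(a) Every contestable outcome satisfies the upper bounds of Theorems 1(b), 1(c) and 2 with no error term. It also satisfies $\mathbb E\,\mathrm{DWL}\le W^*/4$.

(b) Suppose $p_0+B>0$. Every contestable outcome that maximizes the miners' total profit satisfies $\mathbb E\,\mathrm{DWL}\le(\tfrac32-\sqrt2)W^*$. The maximum profit is positive if and only if $B<B^*$.

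The constants $1/4$ and $\tfrac32-\sqrt2$ are best possible.

A contestable outcome with a deterministic price must have $p=p_0$, in agreement with [HLM]. Part (b) shows that below the threshold a cartel can profit despite free entry, by randomizing its price and investment together.

**Theorem 5 (existence).** Under the proportional rule, a mixed Nash equilibrium always exists.

Under proof of work, the payments in Theorem 1(a) fund real resource costs. If investments are instead paid to the protocol, in the spirit of execution tickets [BCS], the reward that deters cornering pays for itself.

**Corollary 6.** Let the miners be identical, let their investments be payments to the protocol, and let $B\ge B^*$. As $n\to\infty$, uniformly over equilibria, users' loss tends to 0 and the protocol's expected receipts tend to $B+p_0$.

## 3. A lower bound for every protocol

We use two facts about the clearing price throughout.

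**Fact 1.** Suppose miner $i$ has share $\xi$ and reserve $r$, and the other miners with reserve at most $r$ hold at most $\ell$. Then $f_i\ge r\min\{\xi,D(r)-\ell\}$. In particular, $f_i\ge r(D(r)-1+\xi)$.

*Proof.* If $p>r$, the miner sells $\xi$. If $p=r$, the others sell at most $\ell$ of the total $D(r)$. If $p<r$, then $\ell\ge D(p)\ge D(r)$ and the bound is nonpositive. For the last claim, take $\ell=1-\xi$. ∎

**Fact 2.** If the miners with reserve below $t$ hold at most $\ell$, then $p\ge\min\{t,P(\ell)\}$.

*Proof.* If $p<t$, then $D(p)\le\ell$, so $p=P(D(p))\ge P(\ell)$. ∎

**Proof of Theorem 1(a).** The cheapest miner will impersonate several independent copies of the rest of the market. (Deviations that sample the opponents' distribution are familiar from auction theory [FFGL].)

Let $Y$ be the expected fees plus rewards, which we may assume finite. Let $X_0$ be the random collection of bids of miners $2,\dots,n$. Let $\tau$ be $c_1$ times the expected total investment in $X_0$. Those miners cover their costs in expectation, so $Y\ge V_1+\tau$.

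Fix $r$ with $z=D(r)>0$ and an integer $k\ge1$. Let miner 1 draw independent copies $X_1,\dots,X_k$ of $X_0$, submit all their bids, and set reserve $r$. If all the copies are empty, it submits one arbitrarily small bid instead. This deviation is a mixture of fixed actions, so it earns at most $V_1$.

The collections $X_0,\dots,X_k$ are exchangeable and the protocol is anonymous. Hence $X_0$ receives expected share at most $1/(k+1)$. The small extra bid cannot increase this share, because it is made only when $X_0$ is empty or would otherwise receive everything. Miner 1 receives all the remaining space, so Fact 1 gives

$$V_1\ge r\Big(z-\frac1{k+1}\Big)-k\tau .$$

Since $V_1\ge0$, we get $kY\ge V_1+k\tau\ge r\big(z-\frac1{k+1}\big)$.

Take $k+1=j=\lfloor2/z\rfloor\ge2$. Then

$$z-\frac1j-\frac{(j-1)z^2}4=\frac{z^2}4\Big(1-\frac{(2/z-j)^2}{j}\Big)\ge0 .$$

Thus $Y\ge rz^2/4$. Maximizing over $r$ completes the proof. ∎

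## 4. The lower bound for the proportional rule

From now on the protocol is the proportional rule. Put $Y=B+\mathbb ER(p)$ and $T_i=S-q_i$. For $p\in[p_0,v]$, write

$$u(p)=\sqrt{p+B},\qquad u_0=u(p_0),\qquad \delta(p)=u(p)-u_0,\qquad y=\max_p\big(u(p)-\sqrt{w(p)}\big).$$

Then $y\ge u_0$ and $\Phi=y^2-u_0^2$. We often omit the argument $p$. Directly from the definitions,

$$R+B=u^2-w,\qquad R-p_0=2u_0\delta+\delta^2-w. \tag{1}$$

The weights $\alpha_i$ satisfy $\sum_i\alpha_iT_i=\sum_j(1-\alpha_j)q_j\le\sum_jc_jq_j$. Total expected revenue is at most $Y$, so

$$Y\ge\sum_i\big(V_i+\alpha_i\,\mathbb ET_i\big). \tag{2}$$

**Proof of Theorem 2, except for the last inequality.** We claim that $V_i\ge\alpha_i(y^2-\tau)$, where $\tau=\mathbb ET_i$. This is trivial if $\alpha_i=0$ or $\tau\ge y^2$, so assume neither holds. Then $c_i=1-\alpha_i$.

Let $r$ attain the maximum defining $y$, so that $u(r)=y+\sqrt{w(r)}$. By Fact 1 and Jensen's inequality, the deviation $(q,r)$ earns at least

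$$u(r)^2\frac q{q+\tau}-w(r)-c_iq .$$

We have $\sqrt{c_i\tau}<y\le u(r)$. Taking the supremum over $q>0$ therefore gives

$$V_i\ge\big(u(r)-\sqrt{c_i\tau}\big)^2-w(r)\ge\big(y-\sqrt{c_i\tau}\big)^2=\alpha_i(y^2-\tau)+\big(\sqrt{c_i}\,y-\sqrt\tau\big)^2 .$$

This proves the claim. Now (2) gives $Y\ge y^2$, that is, $\mathbb ER-p_0\ge\Phi$. The second inequality of the theorem follows from $L(p)\ge(p-p_0)D(p)\ge R(p)-p_0$.

Finally, $\Phi=0$ if and only if $u\le u_0+\sqrt w$ everywhere. By (1), this is equivalent to $R-p_0\le2u_0\sqrt w$ everywhere, which is the condition $B\ge B^*$. ∎

## 5. A square-root inequality

All our upper bounds come from an inequality of the form

$$B+\mathbb ER(p)+\rho\ \ge\ \big(\mathbb E\sqrt{p+B}\big)^2 . \tag{3}$$

We show that every equilibrium satisfies it with $\rho=o(1)$. The proof adds up one deviation per miner, as in smoothness arguments [Ro] and in the analysis of socially concave games [EMN]. The difficulty is that a deviation also moves the price.

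Fix $m>0$. Let each miner with $\alpha_i>0$ consider investing $m^2\alpha_i$, with some fixed reserve. Put $t_i=\alpha_i+T_i/m^2$. After this unilateral deviation, its share is $\xi_i=\alpha_i/t_i$. Call its new fee revenue $f_i'$. Then

$$V_i\ge\mathbb E\big[f_i'+B\alpha_i/t_i\big]-(1-\alpha_i)\alpha_im^2 .$$

Substitute this and $T_i=m^2(t_i-\alpha_i)$ into (2) to get

$$Y+m^2\ge\mathbb E\sum_{i:\,\alpha_i>0}\alpha_iG_i,\qquad\text{where } G_i=\frac{f_i'}{\alpha_i}+\frac B{t_i}+m^2t_i. \tag{4}$$

In the next two proofs, $p$, $Z$ and $x_i$ refer to the profile before the deviation.

**Lemma 7.** Let $0<\varepsilon\le v/2$, and choose $\beta>0$ such that $P(z)-P(z+2\beta)\le\varepsilon$ for all $z$. If $\alpha\le\varepsilon\beta/(2v)$, then every equilibrium satisfies (3) with $\rho=4\sqrt{\varepsilon v}$.

*Proof.* Take $m=\mathbb Eu$. If $m=0$ there is nothing to prove. Use reserve $\varepsilon$ in (4), and put $p^-=(p-2\varepsilon)_+$. By the AM–GM inequality and $m\le\sqrt{B+v}$, we always have

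$$G_i\ge\frac{f_i'}{\alpha_i}+2m\sqrt B\ \ge\ \frac{f_i'}{\alpha_i}+2m\sqrt{B+v}-2v. \tag{5}$$

We claim that $G_i\ge2m\sqrt{B+p^-}$ whenever $x_i\le\beta$. For $p\le2\varepsilon$ this follows from the first inequality in (5), so let $p>2\varepsilon$.

Consider the other miners with reserve below $p$. Their total investment is some $I\le\min\{ZS,T_i\}$. Let $\ell$ be their share after the deviation. Either $T_i=0$ and $\ell=0$, or

$$\ell\le\frac I{T_i}\le\frac{I+q_i}{S}\le Z+\beta .$$

*Case $\xi_i\le\beta$.* By Fact 2, the new price is at least $P(Z+2\beta)\ge p-\varepsilon>\varepsilon$. So miner $i$ sells everything, and

$$G_i\ge\frac{B+p^-}{t_i}+m^2t_i\ge2m\sqrt{B+p^-}.$$

*Case $\xi_i>\beta$.* Since $P(Z+2\beta)>\varepsilon$, we have $D(\varepsilon)\ge\min\{1,Z+2\beta\}$. Also $\ell\le\min\{1-\beta,Z+\beta\}$. Fact 1 gives $f_i'\ge\varepsilon\beta\ge2v\alpha_i$, and the claim follows from (5).

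At most $1/\beta$ miners have $x_i>\beta$, so their weights $\alpha_i$ sum to at most $\varepsilon/(2v)$. By (5), each of them falls short of the claimed bound by at most $2v$. Hence

$$\sum_i\alpha_iG_i\ge2m\sqrt{B+p^-}-\varepsilon .$$

By concavity of the square root, and since $2\varepsilon\le v$,

$$2m\big(u-\sqrt{B+p^-}\big)\le2m\big(\sqrt{B+2\varepsilon}-\sqrt B\big)\le4\varepsilon\sqrt{\frac{B+v}{B+2\varepsilon}}\le2\sqrt{2\varepsilon v}.$$

So (4) gives $Y+m^2\ge2m^2-\varepsilon-2\sqrt{2\varepsilon v}\ge 2m^2-4\sqrt{\varepsilon v}$. ∎

Since $P$ is uniformly continuous, Lemma 7 gives (3) with $\rho=o(1)$. The next lemma gives $\rho=O(\alpha)$ under mild further assumptions, and its error vanishes when all space is sold.

**Lemma 8.** Suppose $P$ is $\Lambda$-Lipschitz and $u_0>0$. Put $\kappa=u(v)/u_0$. For every equilibrium and every $m\in[u_0,u(v)]$,

$$Y\ge2m\,\mathbb Eu-m^2-3\kappa^3\Lambda\alpha\,\mathbb E[1-Z].$$

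*Proof.* Use reserve 0 in (4), and let $p_i'$ be the price after miner $i$ deviates. Then $G_i=(B+p_i')/t_i+m^2t_i$.

Put $\eta=1-Z$. We first find numbers $b_i\ge0$ with $\sum_ib_i\le\eta$ such that

$$p_i'\ge p-\Lambda(\xi_i\eta+b_i). \tag{6}$$

If $S=0$, then $\xi_i=\eta=1$ and $b_i=0$ works. Otherwise let $H$ be the set of miners with reserve at least $p$, and let $h\ge\eta$ be their total share. Put $b_i=(x_i-(h-\eta))_+$ for $i\in H$, and $b_i=0$ for $i\notin H$. If any $b_i$ is positive, then $\sum_ib_i\le h-(h-\eta)=\eta$.

Before the deviation, $H\setminus\{i\}$ holds at least $\eta-b_i$. Afterwards it holds at least $(1-\xi_i)(\eta-b_i)\ge\eta-\xi_i\eta-b_i$. Fact 2 now gives (6).

If $t_i\le1/(2\kappa^2)$, then $G_i\ge u_0^2/t_i\ge2u(v)^2\ge2mu$. Otherwise $\xi_i\le2\kappa^2\alpha$. The function $u$ has slope at most $1/(2u_0)$, so in this case (6) gives

$$G_i\ge2m\,u(p_i')\ge2mu-\kappa\Lambda(2\kappa^2\alpha\eta+b_i).$$

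Therefore $\sum_i\alpha_iG_i\ge2mu-3\kappa^3\Lambda\alpha\eta$, and the lemma follows from (4). ∎

## 6. The upper bounds

**Lemma 9.** Suppose a distribution of prices on $[p_0,v]$ satisfies (3). Then:

(i) $\mathbb EL\le8\Phi+4y\sqrt\rho$.

(ii) If $B=0$, then $\mathbb ER\le\Psi+\rho$ and $\mathbb EA\le2\Psi+2\rho$.

(iii) $\mathbb E\,\mathrm{DWL}\le\frac14\big(\sqrt{W^*+B}-u_0\big)^2+\rho\le W^*/4+\rho$.

*Proof.* (i) Put $\gamma=y-u_0$. By the definition of $y$, we have $\sqrt w\ge\delta-\gamma$. It follows that $w\ge\delta^2-2\gamma\delta$: square if $\delta\ge\gamma$, and otherwise note that the right side is nonpositive. By (1),

$$R-p_0\le2y\delta\qquad\text{on }[p_0,v]. \tag{7}$$

Let $\sigma=\mathbb E\delta$. From (3) and (7) we get $(u_0+\sigma)^2\le u_0^2+2y\sigma+\rho$. Thus $\sigma^2\le2\gamma\sigma+\rho$, and so $\sigma\le2\gamma+\sqrt\rho$.

Using (7), $u_0\le y$ and $p_0\le u_0^2$, we also have

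$$Ru\le(p_0+2y\delta)(u_0+\delta)\le2y(p_0+2u_0\delta+\delta^2)=2yp .$$

Hence $dL/du=2uD\le4y$, so $L\le4y\delta$. Therefore $\mathbb EL\le8y\gamma+4y\sqrt\rho$. Finally, $y\gamma\le(y+u_0)\gamma=\Phi$.

(ii) Since $D(p)\le\sqrt{\Psi/p}$, we have $R\le\sqrt{\Psi p}$ and $A\le2\sqrt{\Psi p}$. With $m=\mathbb E\sqrt p$, inequality (3) gives $m^2\le\sqrt\Psi\,m+\rho$. So $m\le\sqrt\Psi+\rho/\sqrt\Psi$, and both bounds follow.

(iii) Let $u_1=\sqrt{W^*+B}$ and $\tilde u=\min\{u,u_1\}\in[u_0,u_1]$. We have $A\le\min\{p,W^*\}=\tilde u^2-B$. By (3), $\mathbb ER\ge(\mathbb E\tilde u)^2-B-\rho$. Hence

$$\mathbb E\,\mathrm{DWL}=\mathbb EA-\mathbb ER\le\operatorname{Var}(\tilde u)+\rho\le\tfrac14(u_1-u_0)^2+\rho .$$

Finally, $(u_1-u_0)^2\le u_1^2-u_0^2\le W^*$. ∎

**Completing Theorems 1 and 2.** Lemmas 7 and 9(i) give the last inequality of Theorem 2. Lemmas 7 and 9(ii) give Theorem 1(b).

For Theorem 1(c), note that $d<1$ implies $p_0=0$. Therefore

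$$B^*=\sup_{0<p\le v}\frac{pD(p)^2}{4(1-D(p))}\le\frac\Psi{4(1-d)}=B .$$

So $\Phi=0$, and the burden is at most $B+\mathbb EL=B+o(1)$. ∎

Lemmas 7 and 9(iii) also show that every equilibrium has $\mathbb E\,\mathrm{DWL}\le W^*/4+o(1)$.

**Proof of Corollary 6.** Here $\alpha=1/n$ and $\Phi=0$. By Theorem 2, $\mathbb EL\to0$ and $Y\to u_0^2$.

Let $J$ be the miners' expected total spending. Then $J\le Y$. Deviating to reserve 0, applying Jensen's inequality and optimizing the investment gives $V_i\ge(u_0-\sqrt J)_+^2$. Hence $n(u_0-\sqrt J)_+^2\le Y$, and so $J\to u_0^2=B+p_0$. ∎

## 7. The threshold in finite markets

**Proof of Theorem 3.** Put $\eta=1-D(p)$. Then $w=p\eta$ and $p-p_0\le\Lambda\eta$.

(a) Lemma 8 with $m=u_0$, combined with (1), gives

$$\mathbb E[w-\delta^2]\le3\kappa^3\Lambda\alpha\,\mathbb E\eta .$$

Since $B>B^*$, every $p>p_0$ satisfies $R-p_0<2u_0\sqrt w$. By (1), this means $\delta<\sqrt w$. So $(w-\delta^2)/\eta$ is continuous and positive on $(p_0,v]$.

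As $p\downarrow p_0$, we have $\eta\to0$ and $\delta\le\Lambda\eta/(2u_0)$, so this ratio tends to $p_0>0$. It is therefore bounded below by some $g>0$. If $3\kappa^3\Lambda\alpha<g$, then $\mathbb E\eta=0$, so $p=p_0$ almost surely.

(b) In a Nash equilibrium, $S>0$ almost surely. Otherwise every miner abstains with positive probability and so has payoff 0. A tiny investment at the monopoly reserve would then be profitable.

In a Nash equilibrium, a miner also cannot gain by keeping its random investment and changing its reserve to 0. By Fact 2, the price after this change is at least $P(Z+x_i)\ge p-\Lambda x_i$. So $\mathbb Ef_i\ge\mathbb E[x_i(p-\Lambda x_i)]$. Summing over $i$ gives

$$\Lambda\,\mathbb E\sum_ix_i^2\ \ge\ \mathbb Ew\ \ge\ \frac{\mathbb E(p-p_0)^2}\Lambda\ \ge\ \frac{\Phi^2}\Lambda .$$

The last step uses $\mathbb Ep-p_0\ge\mathbb ER-p_0\ge\Phi$. ∎

## 8. Collusion and merger

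**Proof of Theorem 4(a).** By the Cauchy–Schwarz inequality, a contestable outcome satisfies

$$Y\ge\mathbb ES\ge\mathbb ES\cdot\mathbb E[u^2/S]\ge(\mathbb Eu)^2 . \tag{8}$$

This is (3) with $\rho=0$, so Lemma 9 gives all the stated bounds.

There is a converse when $u_0>0$. Given any price distribution, a single firm can draw $p$, set reserve $p$, and invest $S=u(p)\,\mathbb Eu$. Then $\mathbb E[u^2/S]=1$ and $\mathbb ES=(\mathbb Eu)^2$. This outcome is contestable whenever $Y\ge(\mathbb Eu)^2$.

For tightness, take $P(z)=1-z^N$ and $0<\pi<1/2$. Let $p=P(1/2)$ with probability $\pi$, and $p=0$ otherwise. At $B=0$,

$$Y=\pi P(1/2)/2>\pi^2P(1/2)=(\mathbb Eu)^2 .$$

So this distribution is contestable for small $B>0$. As $N\to\infty$ and $\pi\to1/2$, we get $\mathbb E\,\mathrm{DWL}/W^*\to1/4$. ∎

**Proof of Theorem 4(b).** By (8) and its converse, a profit-maximizing outcome maximizes $B+\mathbb ER-(\mathbb Eu)^2$ over price distributions. A maximizer exists by weak compactness. Fix one, and put $m=\mathbb Eu$ and $\sigma=m-u_0=\mathbb E\delta$.

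*Structure of the optimum.* Mixing in a small point mass cannot increase profit. Hence the realized price almost surely maximizes

$$R-2mu=(u-m)^2-w-m^2-B .$$

Some maximizing price has $u\le m$. At that price, $(u-m)^2-w\le(u_0-m)^2$, so $p_0$ is also a maximizer. Therefore

$$R-p_0\le2m\delta\ \text{ on }[p_0,v],\quad\text{with equality almost surely.} \tag{9}$$

By (1), this says that $w\ge\delta(\delta-2\sigma)$, with equality almost surely. The profit is $u_0^2+2m\sigma-m^2=\sigma^2$.

If $\sigma=0$, then $w\ge\delta^2$ everywhere, so $\Phi=0$. If $\Phi=0$, then part (a) gives $p=p_0$ almost surely, so $\sigma=0$. Thus the profit is positive exactly when $B<B^*$. When $\sigma=0$ there is no deadweight loss, so assume $\sigma>0$.

*The bound.* Let $p>p_0$ be a price with equality in (9), and put $z=D(p)$. Since $\delta^2\le p$,

$$1-\frac{2\sigma}\delta=\frac{p(1-z)}{\delta^2}\ge1-z,\qquad\text{so}\qquad\frac{z\delta}{2\sigma}\ge1. \tag{10}$$

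For $s\in(p_0,p]$, inequality (9) gives

$$sD(s)^2=\frac{R(s)^2}s\le\frac{(p_0+2m\delta(s))^2}{p_0+2u_0\delta(s)+\delta(s)^2},$$

with equality at $s=p$. The derivative of the right side with respect to $\delta$ has the sign of $p_0(2m-u_0)+\delta(2mu_0-p_0)$, which is nonnegative. Hence $sD(s)^2\le pz^2$, and so $P(\zeta)\le pz^2/\zeta^2$ for $\zeta\in[z,1]$.

Integrating gives $\mathrm{DWL}(p)\le pz(1-z)$. We also have $W^*\ge pz+\mathrm{DWL}(p)$. Together with (10), these give

$$\frac{\mathrm{DWL}(p)}{W^*}\le\frac{1-z}{2-z}\le\frac\delta\sigma\cdot\frac{z(1-z)}{2(2-z)}\le\frac\delta\sigma\Big(\frac32-\sqrt2\Big).$$

The last step holds because $z(1-z)/(2-z)=3-t-2/t\le3-2\sqrt2$, where $t=2-z$. The resulting bound also holds at $p_0$. Taking expectations and using $\mathbb E\delta=\sigma$ proves the claim.

*Tightness.* Fix $z=2-\sqrt2$. For small $B>0$, consider the strictly decreasing curve

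$$\bar D_B(p)=z\,\frac{\sqrt{1+B}+\sqrt B}{\sqrt{p+B}+\sqrt B}.$$

Choose continuous, strictly decreasing demand curves $D_B$ on $[0,1+B]$ such that:

- $D_B(0)<1$ and $D_B(1+B)=0$;
- $D_B\le\bar D_B$, with equality exactly at $p=1$;
- $D_B(p)\to\min\{1,z/\sqrt p\}$ on $(0,1]$ as $B\to0$.

Then $p_0=0$, and $R/(2\delta)$ is uniquely maximized at $p=1$. Its value there is $z/(2\delta(1))$, which exceeds $u_0$ for small $B$.

By (9), $\sigma>0$, so equality in (9) holds at some positive price. That price must be 1, and so $m=z/(2\delta(1))$. The cartel therefore charges 1 with probability $\sigma/\delta(1)\to z/2$, and charges 0 otherwise.

As $B\to0$, we have $W^*\to2z-z^2$ and $\mathrm{DWL}(1)\to z-z^2$. Hence

$$\frac{\mathbb E\,\mathrm{DWL}}{W^*}\to\frac{z(1-z)}{2(2-z)}=\frac32-\sqrt2 .\qquad∎$$

## 9. Existence of equilibrium

We use the following result of Monteiro and Page [MP], which builds on Reny [Re].

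> A game with compact metric action spaces and bounded measurable payoffs $U_i$ has a mixed Nash equilibrium if $\sum_iU_i$ is upper semicontinuous and the game is *uniformly payoff secure*. The latter means that for every $i$, $a_i$ and $\varepsilon>0$ there is an action $a_i'$ such that every $a_{-i}$ has a neighborhood on which $U_i(a_i',\cdot)\ge U_i(a_i,a_{-i})-\varepsilon$.

**Proof of Theorem 5.** Restrict investments to $[0,1+(v+B)/c_1]$, since larger ones lose money. Temporarily modify the game so that every miner receives $(M+B)/n$ when $S=0$. Let $r^M$ be a monopoly price.

*Upper semicontinuity.* When $S>0$,

$$p=\min_{C\subseteq\{1,\dots,n\}}\max\Big\{\max_{j\in C}r_j,\ P\Big(\sum_{j\in C}x_j\Big)\Big\},$$

where the empty set contributes $v$. So the price is continuous in the profile and 1-Lipschitz in each reserve. The sum of payoffs, $R(p)+B-\sum_ic_iq_i$, is then continuous and at most $M+B$. At $S=0$ the sum equals $M+B$. It is therefore upper semicontinuous.

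*Payoff security.* Let $e>0$ be small. If $q_i=0$, use the action $(e,r^M)$. It always earns at least $-c_ie$. By Fact 1, its payoff is at least $M+B-2c_ie$ when $T_i$ is close enough to 0.

If $q_i>0$, keep $q_i$ and use the reserve $r_i'=(r_i-e)_+$. Shares, rewards and costs are continuous in $a_{-i}$, so only fees matter. Fix $a_{-i}$, and let $p$ be the original price.

- Suppose $r_i'=0$ or $p>r_i$. Near $a_{-i}$, the new fee equals the new price times the miner's share, so it is continuous. At $a_{-i}$ it is at least $(p-e)x_i$.
- Suppose $p<r_i$. Then the original fee is 0.
- Suppose $p=r_i$ and $r_i'>0$. Let $\ell$ be the share of the other miners with reserve below $r_i$. The original fee is at most $r_i\min\{x_i,D(r_i)-\ell\}$. Near $a_{-i}$, only those miners can have reserve at most $r_i'$. By Fact 1, on a small enough neighborhood the new fee is at least the original fee minus $2e$.

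So the modified game has a mixed Nash equilibrium.

*Removing the modification.* Let $\pi=\Pr[T_1=0]$ in this equilibrium. Abstaining earns miner 1 exactly $\pi(M+B)/n$, while $(e,r^M)$ earns at least $\pi(M+B)-c_1e$. If $\pi>0$, abstaining is therefore not a best response. In either case $\Pr[S=0]=0$.

Restoring the original payoffs at $S=0$ leaves the equilibrium payoffs unchanged and can only lower the payoffs from deviating. ∎

## 10. Scope

As in [LWZ], users are patient, consensus works as intended, and the protocol cannot control the prices miners charge. We also assumed bounded values and continuous demand.

Theorem 1(a) concerns protocols that hand out all their space in return for sunk investments. It does not cover winner-pays auctions or protocols that take back unused space.

The lower bounds hold at every level of concentration. The equilibrium upper bounds need $\alpha$ to be small, by an amount that depends on the demand curve. Theorem 4 assumes that the cartel has no cost advantage over entrants. Determining users' loss for each demand curve when one miner has a large cost advantage remains open.

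## References

[AW] N. Arnosti and S. M. Weinberg. Bitcoin: A natural oligopoly. *Management Science*, 2022.

[B] E. Budish. The economic limits of Bitcoin and the blockchain. NBER Working Paper 24717, 2018.

[BCS] J. Burian, D. Crapis and F. Saleh. MEV capture and decentralization in execution tickets. arXiv:2408.11255.

[BPS] M. Babaioff, R. Paes Leme and B. Sivan. Price competition, fluctuations and welfare guarantees. EC 2015. arXiv:1411.2036.

[CPR] X. Chen, C. Papadimitriou and T. Roughgarden. An axiomatic approach to block rewards. AFT 2019.

[EMN] E. Even-Dar, Y. Mansour and U. Nadav. On the convergence of regret minimization dynamics in concave games. STOC 2009.

[FFGL] M. Feldman, H. Fu, N. Gravin and B. Lucier. Simultaneous auctions are (almost) efficient. STOC 2013.

[HLM] G. Huberman, J. Leshno and C. Moallemi. Monopoly without a monopolist: An economic analysis of the Bitcoin payment system. *Review of Economic Studies* 88:3011–3040, 2021.

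[LP] A. Lehar and C. Parlour. Market power and the Bitcoin protocol. Working paper, 2025.

[LS] J. Leshno and P. Strack. Bitcoin: An axiomatic approach and an impossibility theorem. *American Economic Review: Insights*, 2020.

[LWZ] A. Levy, S. M. Weinberg and C. Zhou. Analyzing the economic impact of decentralization on users. ITCS 2026. arXiv:2512.11739.

[MP] P. K. Monteiro and F. H. Page. Uniform payoff security and Nash equilibrium in compact games. *Journal of Economic Theory* 134:566–575, 2007.

[Re] P. Reny. On the existence of pure and mixed strategy Nash equilibria in discontinuous games. *Econometrica* 67:1029–1056, 1999.

[Ro] T. Roughgarden. Intrinsic robustness of the price of anarchy. *Journal of the ACM*, 2015.
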